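\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xu}{\mathfrak{X}_{\mathrm{u}}}
\newcommand{\Xh}{\mathfrak{X}_{\mathrm{hi}}}
\newcommand{\Xp}{\mathfrak{X}^{(p)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Non-stabilization and isometric separation]{Non-stabilization of spreading models and the isometric separation of asymptotic structures}
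\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reflexive Banach space with an unconditional basis whose spreading models and asymptotic models cannot be stabilized: each subspace admits a spreading model that is dominated by no asymptotic model of a suitable further subspace. A single spreading model, on the other hand, can be stabilized in every Banach space. A variant of the construction is hereditarily indecomposable and contains no asymptotically unconditional basic sequence, although all of its asymptotic models are $1$-unconditional. Finally, for $1<p<\infty$, we construct a superreflexive space whose asymptotic models are all isometric to the unit vector basis of $\ell_p$ and which has no Asymptotic $\ell_p$ subspace. These results answer three problems of L. Halbeisen and E. Odell.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

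\section{Introduction}

This article answers three of the problems with which Halbeisen and Odell closed the paper \cite{HO} that introduced asymptotic models. The first asks for a Ramsey principle valid in all Banach spaces. Throughout, spaces are real and infinite dimensional, and subspaces are closed and infinite dimensional.

\begin{pr}\label{P1}
Can the asymptotic models, or the spreading models, of a Banach space $X$ be stabilized? That is, does $X$ contain a basic sequence all of whose block subspaces admit the same models, up to equivalence? Failing this, is there a basic sequence whose block subspaces have at least one model in common?
\end{pr}

The other two ask whether isometric information about asymptotic models can be brought back to a subspace. In both, $X$ has a basis and the models are generated by block sequences.

\begin{pr}\label{P2}
If every asymptotic model of $X$ is $1$-unconditional, must $X$ contain an unconditional basic sequence, or at least an asymptotically unconditional one?
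\end{pr}

\begin{pr}\label{P3}
If every asymptotic model of $X$ is isometric to the unit vector basis of $\ell_p$, must $X$ contain $\ell_p$?
\end{pr}

The asymptotic behaviour of a space can be read from sequences, through spreading models \cite{BS}, from arrays, through asymptotic models, or from trees, through the global asymptotic structure of Maurey, Milman and Tomczak-Jaegermann \cite{MMT}. The global structure can always be stabilized, and if it is isometrically that of $\ell_p$, then the space contains $\ell_p$ \cite{MMT}. Odell and Schlumprecht \cite{OS98} proved that for $\ell_1$ and $c_0$ the latter conclusion already follows from the isometric hypothesis on spreading models. Problem \ref{P3} therefore concerns $1<p<\infty$.

In the isomorphic setting, the three levels are known to be completely separated. Argyros and Motakis \cite{AM} found spaces with a uniformly unique $\ell_p$ spreading model in which no subspace has a unique asymptotic model. Argyros, Georgiou, Manoussakis and Motakis \cite{AGMM} then solved another problem from \cite{HO}, by constructing spaces with a unique $\ell_p$ asymptotic model and no Asymptotic $\ell_p$ subspace. In all of these spaces the spreading models are trivially stabilized, and the mixed Tsirelson weights that define the norms lead to equivalence constants larger than one.

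Our first result answers the main part of Problem \ref{P1} in the negative, for both kinds of models at once.

\begin{thm}\label{T1}
There is a reflexive Banach space $\Xu$ with a $1$-unconditional basis in which every normalized basic sequence has a subsequence $(y_n)_n$ with the following property. If $A,B\subset\N$ and $A\setminus B$ are infinite, then some normalized block sequence of $(y_n)_{n\in A}$ generates a spreading model that is dominated by no asymptotic model of $[y_n:n\in B]$.
\end{thm}

Thus the spreading models of $[y_n:n\in A]$ determine $A$ up to a finite set. In particular, every subspace of $\Xu$ has continuum many subspaces whose sets of spreading models are pairwise incomparable under inclusion. The second part of Problem \ref{P1} has a positive answer, with an elementary proof.

\begin{prop}\label{T1b}
Every Banach space has a subspace $Y$ and a spreading model that is generated, isometrically, by a normalized basic sequence in each subspace of $Y$.
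\end{prop}

Problems \ref{P2} and \ref{P3} have negative answers.

\begin{thm}\label{T2}
There is a reflexive hereditarily indecomposable Banach space $\Xh$ with a basis, which contains no asymptotically unconditional basic sequence, and all of whose asymptotic models are $1$-unconditional.
\end{thm}

\begin{thm}\label{T3}
For $1<p<\infty$, there is a superreflexive Banach space $\Xp$ with a $1$-unconditional basis, all of whose asymptotic models are isometric to the unit vector basis of $\ell_p$, and which contains no Asymptotic $\ell_p$ subspace. In particular, it does not contain $\ell_p$.
\end{thm}

Theorem \ref{T3} is the isometric form of the main theorem of \cite{AGMM}. By \cite{OS98}, it holds for every $p$ for which such a form is possible.

All three norms use the coding of Maurey and Rosenthal \cite{MR}, applied to functionals as in \cite{GM} or to supports as in \cite{G}. Special sequences were used to produce spreading models in \cite{AMrich}. From \cite{AGM,AGMM} we take the principle that a fixed sequence of vectors is seen by only a few branches of a coding tree, so that arrays, unlike trees of vectors, cannot follow the coding. In Theorem \ref{T1}, each infinite branch creates its own spreading model, which is large at a set of scales from which the branch can be recovered. In Theorem \ref{T3} the tree is well-founded, and numerical weights are replaced by almost singular measures, in the spirit of the solution of the distortion problem \cite{OS94}.

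Section 2 fixes notation. Section 3 recalls the asymptotic notions and proves Proposition \ref{T1b}. Part 1 treats $\Xu$ and $\Xh$ together. Part 2, which is independent of it, treats $\Xp$. The measures needed there are constructed in Appendix A.

\section{Preliminaries}

For $x\in c_{00}(\N)$, we denote by $\ran(x)$ the smallest interval containing $\supp(x)$, and by $Sx$ the restriction of $x$ to $S\subset\N$. We write $x<y$ if $\max\supp(x)<\min\supp(y)$, and $M\le x$ if $M\le\min\supp(x)$. The same notation applies to finitely supported functionals and measures.

Let $\varphi$ be a seminorm on $c_{00}(\N)$ and $q\ge1$. It is \emph{bimonotone} if $\varphi(Fx)\le\varphi(x)$ for all intervals $F$. It has an \emph{upper $\ell_q$ estimate} if $\varphi(x+y)^q\le\varphi(x)^q+\varphi(y)^q$ whenever $x<y$. It is a \emph{lattice seminorm} if $|x|\le|y|$ implies $\varphi(x)\le\varphi(y)$. A lattice seminorm is \emph{$q$-convex} if
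\[
\varphi\Big(\big(\sum_k|x_k|^q\big)^{1/q}\Big)^q\le\sum_k\varphi(x_k)^q .
\]
All constants here equal one, and all four properties pass to suprema. The last two also pass to smaller exponents and, by Minkowski's inequality, to sums $(\sum_i\varphi_i^s)^{1/s}$ with $s\ge q$.

Our norms are defined by implicit equations. We solve them with the Knaster--Tarski theorem: an order preserving self-map of a complete lattice has a fixed point.

\section{Asymptotic structures}

An array of normalized basic sequences $(x^l_n)_n$, $l\in\N$, generates $(\tilde e_l)_l$ as an \emph{asymptotic model} if, for all $k$ and all scalars $a_1,\ldots,a_k$,
\[
\Big\|\sum_{l=1}^ka_lx^l_{n_l}\Big\|\longrightarrow\Big\|\sum_{l=1}^ka_l\tilde e_l\Big\|
\quad\text{as } n_1\to\infty,\ n_1<\cdots<n_k .
\]
If all the sequences coincide, then $(\tilde e_l)_l$ is a \emph{spreading model}. A basic sequence is \emph{asymptotically unconditional} if there is $C$ such that, for every $k$, any $k$ successive blocks of it that start after its $k$-th term are $C$-unconditional.

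For the definition of Asymptotic $\ell_p$ spaces see \cite{MMT} or \cite[Section 3]{AGMM}. We need only two standard facts about them. First, $\ell_p$ is one. Second, if a space with a basis has an Asymptotic $\ell_p$ subspace, then there are a block subspace $Y$ and a constant $C$ such that, for every $k$,
\begin{equation}\label{asymp}
\Big\|\sum_{i=1}^ky_i\Big\|\le C\Big(\sum_{i=1}^k\|y_i\|^p\Big)^{1/p}
\end{equation}
whenever $y_1<\cdots<y_k$ belong to $Y$ and $\min\supp(y_1)$ is large enough.

In a space with a basis, we call a \emph{row} a bounded family $(x_n)_n$ of finitely supported vectors, together with an ultrafilter on its index set along which $\min\supp(x_n)\to\infty$. The symbol $\lim_n$ and the words ``for most $n$'' refer to this ultrafilter. For $k$ rows we write $\Lim=\lim_{n_1}\cdots\lim_{n_k}$. This is the limit along the product ultrafilter, with respect to which the sums $x^1_{n_1}+\cdots+x^k_{n_k}$ form a row again. For most tuples, $x^1_{n_1}<\cdots<x^k_{n_k}$. In a reflexive space normalized basic sequences are weakly null. Hence, after norm null perturbations, every asymptotic model is computed by $\Lim$ from rows.

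\begin{proof}[Proof of Proposition \ref{T1b}]
We may assume that the space has a basis. Let $D$ be the countable set of normalizations of the nonzero finitely supported rational vectors. Call a subspace rational if it is spanned by a block sequence from $D$. Call $A\subset D$ large in $Y$ if it meets every rational subspace of $Y$.

Consider pairs $(Y,\cF)$, where $Y$ is rational and $\cF$ is a countably generated filter on $D$ whose members are large in $Y$. Say that $(Y',\cF')$ extends $(Y,\cF)$ if $\cF\subset\cF'$ and all but finitely many basis vectors of $Y'$ lie in $Y$. A set that is large in $Y$ is then large in $Y'$. So, by diagonalization, every sequence of successive extensions has a common extension.

Given $B\subset D$, every pair has an extension whose filter contains $B$ or $D\setminus B$. Indeed, if $A\cap B$ is large in $Y$ for all $A\in\cF$, we add $B$. Otherwise, for some $A_0\in\cF$, the set $A_0\cap B$ misses a rational subspace $Y'$ of $Y$. Then $A\setminus B$ is large in $Y'$ for all $A\in\cF$. It follows that any countable set of bounded functions on $D$ can be made to converge along the filter of an extension.

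Let $\Phi_0$ consist of the functions $(x_1,\ldots,x_k)\mapsto\|\sum a_lx_l\|$ on $D^k$, for all $k$ and rational $a_l$. Given the countable set $\Phi_t$, extend the current pair so that every member of $\Phi_t$ converges in its last variable, for all values of the others. Let $\Phi_{t+1}$ be the set of limit functions. Finally, let $(Y,\cF)$ be a common extension of these pairs. All iterated limits of $\|\sum a_lx_l\|$ along $\cF$ exist.

Let $(A_n)_n$ be a decreasing base of $\cF$. Every rational subspace of $Y$ contains a block sequence with $z_n\in A_n$, and any spreading model of a subsequence of $(z_n)_n$ is given by these iterated limits. An arbitrary subspace $Z$ of $Y$ contains a summable perturbation of the basis of a rational subspace of $Y$. For $(z_n)_n$ in the latter, $\operatorname{dist}(z_n,Z)\to0$, so $Z$ admits the same spreading model.
\end{proof}

\part{Stabilization and unconditionality}

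\section{Definition of the spaces $\Xu$ and $\Xh$}

The norm will be an $\ell_2$-sum of seminorms, saturated under constraints. Both devices originate in \cite{OS95}, and constraints on increasing weights come from \cite{AM}.

Put $\e_j=4^{-j}$ and $N_0=1$. Choose $1<p_1<p_2<\cdots<2$ and integers $N_1<N_2<\cdots$, in the order $p_1,N_1,p_2,N_2,\ldots$, so that
\begin{equation}\label{param}
\Lambda_j:=\e_jN_j^{1/p_j}\ge jN_{j-1}\sqrt{N_j}
\qquad\text{and}\qquad N_j^{1/p_{j+1}}\le2\sqrt{N_j}.
\end{equation}

A \emph{node} is a pair $\gamma=(w,g)$, where the \emph{weight} $w$ is an odd positive integer and $g$ is a nonzero finitely supported rational functional. Fix an injection $\sigma$ from the nonempty finite sequences of nodes into the odd integers, whose value exceeds all weights and all points of the supports in the sequence. A \emph{chain} is a finite or infinite sequence of nodes $\gamma_i=(w_i,g_i)$ with
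\[
g_1<g_2<\cdots,\qquad w_1=1,\qquad w_{i+1}=\sigma(\gamma_1,\ldots,\gamma_i).
\]
Write $v\prec w$ if the weight $v$ occurs before the weight $w$ in some chain. A weight determines all nodes that precede it in a chain, so $\prec$ is a tree order. A \emph{branch} is an infinite, totally ordered and downward closed set of weights. Distinct branches have finite intersection.

Let $\mathscr L$ be the complete lattice of sequences $(\|\cdot\|_j)_{j\in\N}$ of bimonotone seminorms such that $\|\cdot\|_j$ has an upper $\ell_{p_j}$ estimate and $\|\cdot\|_j\le2\e_j\|\cdot\|_{\ell_1}$. In the case of $\Xu$ we also require them to be lattice seminorms. For a member of $\mathscr L$ and $M\ge0$, set
\[
\|x\|_{>M}=\Big(\|x\|_{\ell_2}^2+\sum_{j>M}\|x\|_j^2\Big)^{1/2}.
\]
This norm is at most $2\|x\|_{\ell_1}$ and has an upper $\ell_{p_{M+1}}$ estimate. For a node $\gamma=(w,g)$, let $\|g\|_w^*=\sup\{g(x):\|x\|_w\le1\}\in(0,\infty]$ and
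\[
|x|_\gamma=\begin{cases}\|\supp(g)x\|_w&\text{in the case of }\Xu,\\
|g(x)|/\|g\|^*_w&\text{in the case of }\Xh.\end{cases}
\]
In both cases $|x|_\gamma$ depends only on $\supp(g)x$, and
\[
|g(x)|/\|g\|_w^*\le|x|_\gamma\le\|\ran(g)x\|_w .
\]

\begin{dfn}
A \emph{$j$-family} is a sequence of seminorms $\varphi_1,\ldots,\varphi_d$, with $d\le N_j$, together with intervals $F_1<\cdots<F_d$, of the following form. Here $M_1=j$ and $M_i=\max\{j,\max F_{i-1}\}$ for $i>1$.
\begin{itemize}
\item[(i)] If $j$ is odd, then $\varphi_i(x)=\|F_ix\|_{>M_i}$.
\item[(ii)] If $j$ is even, there is a subsequence $\gamma_i=(w_i,g_i)$, $i\le d$, of a chain, with $j-1\prec w_1$. For each $i$, either $F_i=\ran(g_i)$ and $\varphi_i=|\cdot|_{\gamma_i}$, or else $i\in\{1,d\}$, $F_i\subset\ran(g_i)$ and $\varphi_i(x)=\|F_ix\|_{w_i}$. We call $w_i$ the weight of $\varphi_i$.
\end{itemize}
\end{dfn}

In (ii) we have $w_i>M_i$. Thus $\varphi_i(x)\le\|F_ix\|_{>M_i}$ in both cases.

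\begin{prop}
Some member of $\mathscr L$ satisfies, for all $j$ and $x$,
\begin{equation}\label{norm1}
\|x\|_j=\e_j\sup\Big\{\Big(\sum_i\varphi_i(x)^{p_j}\Big)^{1/p_j}:(\varphi_i)_i\text{ is a $j$-family}\Big\},
\end{equation}
where $\sup\emptyset=0$.
\end{prop}

\begin{proof}
The right hand side increases with the member of $\mathscr L$, so it suffices to show that it belongs to $\mathscr L$. The bound $2\e_j\|\cdot\|_{\ell_1}$ is clear, and so is the lattice property in the case of $\Xu$.

Given a $j$-family and an interval $I$, define $\varphi_i^I$ as follows. It is $0$ if $F_i\cap I=\emptyset$ and $\varphi_i$ if $F_i\subset I$. Otherwise it is $\|(F_i\cap I)\,\cdot\,\|_{>M_i}$ for odd $j$ and $\|(F_i\cap I)\,\cdot\,\|_{w_i}$ for even $j$. The last alternative can occur only for the first and last $F_i$ that meet $I$. Hence the nonzero $\varphi_i^I$ are dominated by a $j$-family.

Since $\varphi_i(Ix)\le\varphi_i^I(x)$, bimonotonicity follows. If $I<I'$ partition $\N$ and support $x$ and $y$ respectively, then $\varphi_i(x+y)^{p_j}\le\varphi_i^I(x)^{p_j}+\varphi_i^{I'}(y)^{p_j}$. This gives the upper $\ell_{p_j}$ estimate.
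\end{proof}

Fix a solution of \eqref{norm1} and put $\|\cdot\|=\|\cdot\|_{>0}$. The completion of $c_{00}(\N)$ is $\Xu$ or $\Xh$, according to the case, and $\X$ denotes either of them. The unit vectors form a seminormalized bimonotone basis, which is $1$-unconditional in $\Xu$.

\section{Outline of proof}

A sum of $N_j$ successive unit vectors, far enough along the basis, has norm at most $10\Lambda_j$. For odd $j$, every block sequence attains this order of magnitude. This allows us to build an infinite chain inside any block subspace.

The vectors that follow a chain also attain the order $\Lambda_j$ for those even $j$ for which $j-1$ is a weight of the chain. Proposition \ref{key} shows that an array on which the nodes of the chain vanish cannot do so. Other chains may help it at finitely many of these scales each, but only boundedly many chains can see a given row. Theorem \ref{T1} and the conditional structure of $\Xh$ both follow from this.

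\section{Estimates on block sequences}

\begin{lem}
If $M\le x$ and $J\ge0$, then
\begin{equation}\label{strip}
\|x\|\le N_J\|x\|_{>M}+2\|x\|_{>J}.
\end{equation}
If $j\le x_1<\cdots<x_{N_j}$ are in the unit ball of $\X$ and $x=\sum_tx_t$, then
\begin{equation}\label{upper}
\|x\|_{>j}\le2\sqrt{N_j}\qquad\text{and}\qquad\|x\|\le2\|x\|_j+\frac{6\Lambda_j}{j}\le10\Lambda_j .
\end{equation}
\end{lem}

\begin{proof}
Let $M\le x$. In a $j$-family, the members after the first one whose interval meets $\supp(x)$ have $M_i\ge M$. Thus $\|x\|_j\le\e_j(\|x\|+N_j\|x\|_{>M})$. Inserting this in $\|x\|\le\sum_{j\le J}\|x\|_j+\|x\|_{>J}$ and using $\sum_j\e_j=1/3$ gives \eqref{strip}.

The first inequality in \eqref{upper} follows from the upper $\ell_{p_{j+1}}$ estimate and \eqref{param}. Next, \eqref{strip} with $J=j-1$ and $M=j$ yields
\[
\|x\|\le2\|x\|_j+(N_{j-1}+2)\|x\|_{>j}\le2\|x\|_j+6\Lambda_j/j .
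\]
Finally, for a $j$-family, at most $2N_j$ of the vectors $F_ix_t$ are nonzero. So
\[
\sum_i\varphi_i(x)^{p_j}\le\sum_{i,t}\|F_ix_t\|_{>M_i}^{p_j}\le2N_j,
\]
and hence $\|x\|_j\le2\Lambda_j$.
\end{proof}

\begin{lem}\label{pairs}
The space $\X$ is reflexive. Moreover, for every normalized block sequence $(y_n)_n$ there is $c>0$ with the following property. For every odd $w$ and every $M$, there are $x\in\operatorname{span}\{y_n:n\ge M\}$ and a node $(w,g)$ such that
\[
\|x\|\le1,\qquad\|g\|_w^*\le1,\qquad g(x)\ge c,\qquad\supp(g)\subset\ran(x)\cap\bigcup_n\ran(y_n).
\]
\end{lem}

\begin{proof}
Let $\alpha_M=\limsup_n\|y_n\|_{>M}$, a decreasing sequence with limit $\alpha$. By \eqref{strip}, $1\le N_J\alpha+2\alpha_J$ for all $J$. Hence $\alpha>0$.

Given $w$, we can therefore choose terms $z_1<\cdots<z_{N_w}$ of $(y_n)_n$, with $w\le z_1$ and as late as we wish, such that $\|z_i\|_{>M_i}>\alpha/2$. Here the $M_i$ correspond to the intervals $F_i=\ran(z_i)$. The seminorm
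\[
\psi(z)=\e_w\Big(\sum_i\|F_iz\|_{>M_i}^{p_w}\Big)^{1/p_w}\le\|z\|_w
\]
exceeds $\alpha\Lambda_w/2$ at $\sum_iz_i$. Put $x=(10\Lambda_w)^{-1}\sum_iz_i$ and $c=\alpha/20$. Then $\|x\|\le1$ by \eqref{upper}, and $\psi(x)>c$. Since $\psi$ is a norm on the vectors supported in $\bigcup_iF_i$, some rational $g$ supported there satisfies $|g|\le\psi$ and $g(x)\ge c$.

As $\Lambda_w\to\infty$, the same seminorms show that the partial sums of $\sum_na_ny_n$ are unbounded if $\inf_n|a_n|>0$. So the basis is boundedly complete. It is shrinking by the upper $\ell_{p_1}$ estimate, and James' theorem \cite[Theorem 1.b.5]{LT1} gives reflexivity.
\end{proof}

\section{The spreading models of $\X$ cannot be stabilized}

For an infinite chain $b=(\gamma_i)_i$ with weights $w_i$, put $\beta_b=\{w_i:i\in\N\}$ and $\Omega_b=\{w_i+1:i\in\N\}$. Let $(x_i)_i$ be a block sequence with $\supp(g_i)\subset\ran(x_i)$, $\|g_i\|^*_{w_i}\le1$ and $g_i(x_i)\ge c$. Then \eqref{norm1} gives
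\begin{equation}\label{lower}
\Big\|\sum_{i\in G}x_i\Big\|\ge c\Lambda_j\quad\text{if } j\in\Omega_b,\ \#G=N_j\text{ and }w_{\min G}>j .
\end{equation}

\begin{prop}\label{key}
Let $b$ be an infinite chain. Let $(x^l_n)_n$, $l\in\N$, be rows in the unit ball of $\X$ with $\lim_n\sup_{\gamma\in b}|x^l_n|_\gamma=0$ for each $l$. Then, for every $\delta>0$, there are $j\in\Omega_b$ and $l_1<\cdots<l_{N_j}$ such that
\[
\Lim\Big\|\sum_{t=1}^{N_j}x^{l_t}_{n_t}\Big\|\le5\delta\Lambda_j .
\]
\end{prop}

\begin{proof}
Call $w$ \emph{heavy} for $x$ if $\|x\|_w>\delta$. A vector in the unit ball has at most $K=\delta^{-2}$ heavy weights. For each $l$, the number of heavy weights of $x^l_n$ is the same for most $n$. List them in increasing order as $w^{l,1}_n,w^{l,2}_n,\ldots$. For fixed $l$ and $a$, either $w^{l,a}_n$ is constant for most $n$, or it tends to infinity. In the second case, put
\[
\beta^{l,a}=\{v:v\prec w^{l,a}_n\text{ for most }n\}.
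\]
This set is totally ordered and downward closed. Let $B_l$ be the collection of those $\beta^{l,a}$ that are infinite. It consists of at most $K$ branches.

By the $\Delta$-system lemma, there are an infinite $L\subset\N$ and a finite set $R$ with $B_l\cap B_{l'}=R$ for all distinct $l,l'\in L$. Choose $j\in\Omega_b$ so large that $j\ge(4K+18)/\delta$ and $j-1$ lies on no branch of $R\setminus\{\beta_b\}$.

\emph{Claim.} Let $l<l'$ be in $L$, and suppose that $v_m=w_m^{l,a}$ and $v'_n=w_n^{l',a'}$ tend to infinity. If $j-1\prec v_m\notin\beta_b$ for most $m$, then for most $(m,n)$ no chain contains both weights $v_m$ and $v_n'$.

Otherwise, since $v'_n\to\infty$, we have $v_m\in\beta^{l',a'}$ for most $m$. As $v_m\to\infty$, the set $\beta^{l',a'}$ is a branch and equals $\beta^{l,a}$. It belongs to $R$ and contains $j-1$, so it is $\beta_b$. This contradicts $v_m\notin\beta_b$ and proves the claim.

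Take any $l_1<\cdots<l_{N_j}$ in $L$, and write $x_t=x^{l_t}_{n_t}$ and $x=\sum_tx_t$. For most tuples $(n_t)_t$, the $x_t$ are successive, $\min\supp(x)$ exceeds $j$ and all constant heavy weights of these rows, and all relevant instances of the claim hold. Fix such a tuple and a $j$-family $(\varphi_i)_i$. We may assume that each $F_i$ meets $\supp(x)$. Then every member but the first has weight larger than $\min\supp(x)$.

Call the following members exceptional: the first, the last, the last one with weight in $\beta_b$, and all others whose weight lies outside $\beta_b$ and is heavy for some $x_t$. By the claim, the weights of those of the last kind are all heavy for one and the same $x_t$. So there are at most $K+3$ exceptional members. Each satisfies $\varphi_i(x)\le\|x\|_{>j}\le2\sqrt{N_j}$.

A nonexceptional member with weight in $\beta_b$ has the form $|\cdot|_\gamma$, and it is followed by another member with weight in $\beta_b$. That weight determines its predecessors, so $\gamma\in b$.

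The remaining members have weights $w_i$ that are heavy for no $x_t$. Summing over them,
\[
\sum_i\varphi_i(x)^{p_j}\le\sum_{i,t}\|F_ix_t\|_{w_i}^{p_j}\le2N_j\delta^{p_j}.
\]
Altogether,
\[
\|x\|_j\le2(K+3)\sqrt{N_j}+N_j\sup_{\gamma\in b}|x|_\gamma+2\delta\Lambda_j .
\]
The middle term vanishes under $\Lim$, and $\sqrt{N_j}\le\Lambda_j/j$. By \eqref{upper}, we conclude that $\Lim\|x\|\le4\delta\Lambda_j+(4K+18)\Lambda_j/j\le5\delta\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The argument applies to both $\Xu$ and $\Xh$. A normalized basic sequence has a subsequence that is a small summable perturbation of a normalized block sequence. The equivalence between the two differs from the inclusion by a compact operator, so it preserves spreading models and asymptotic models. It thus suffices to verify the property for a normalized block sequence $(y_n)_n$.

Apply Lemma \ref{pairs} repeatedly to $(y_n)_{n\in A\setminus B}$, each time with the weight prescribed by $\sigma$. We obtain an infinite chain $b$ and a block sequence $(x_i)_i$ of $(y_n)_{n\in A\setminus B}$, in the unit ball, that satisfy \eqref{lower}. So does $(x_i/\|x_i\|)_i$. A subsequence of the latter generates a spreading model $(\tilde e_l)_l$ with
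\[
\Big\|\sum_{l\in G}\tilde e_l\Big\|\ge c\Lambda_j\qquad(j\in\Omega_b,\ \#G=N_j).
\]
Every vector of $[y_n:n\in B]$ vanishes on the supports of the functionals of $b$. Let $(\tilde f_l)_l$ be an asymptotic model of this subspace and $\delta>0$. Proposition \ref{key} gives $j\in\Omega_b$ and $G$ with $\#G=N_j$ and $\|\sum_{l\in G}\tilde f_l\|\le5\delta\Lambda_j$. Hence $(\tilde f_l)_l$ does not dominate $(\tilde e_l)_l$.
\end{proof}

\section{Asymptotic models generated by block sequences of $\Xh$}

The next two propositions, together with Lemma \ref{pairs}, prove Theorem \ref{T2}.

\begin{prop}
Every asymptotic model of $\Xh$ is $1$-unconditional.
\end{prop}

\begin{proof}
Every change of signs is a product of changes of all signs after a given place. Since sums of rows are rows, it suffices to show that $\Lim\|u_m+v_n\|=\Lim\|u_m-v_n\|$ for two rows in the unit ball. Put
\[
\Delta_j(m,n)=\sup_F\big|\|F(u_m+v_n)\|_j-\|F(u_m-v_n)\|_j\big|,\qquad
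\Delta(m,n)^2=\sum_j\Delta_j(m,n)^2,
\]
where $F$ runs over the intervals. If $u_m<v_n$, the corresponding difference for any of the norms $\|\cdot\|_{>M}$ is at most $\Delta(m,n)$.

We have $\Delta_j(m,n)\le2\min\{\|u_m\|_j,\|v_n\|_j\}$. Both $(\|u_m\|_j)_j$, for fixed $m$, and $(\lim_n\|v_n\|_j)_j$ are square summable. Dominated convergence for series, applied to the inner and then to the outer limit, gives
\[
\Lim\Delta(m,n)^2=\sum_j\Lim\Delta_j(m,n)^2<\infty .
\]
We shall prove that $\Lim\Delta_j(m,n)\le\e_j\Lim\Delta(m,n)$ for each $j$. This forces $\Lim\Delta(m,n)=0$, as required.

Fix $j$ and $\delta>0$. For each $w$ in the range of $\sigma$ with $\|v_n\|_w>\delta$ and $\sigma^{-1}(w)$ a chain, take the node of that chain whose functional has $\min\supp(v_n)$ in its range, if there is one. Let $P_n$ be the set of these nodes, so that $\#P_n\le\delta^{-2}$. Put
\[
\eta(m,n)=\sum_{\gamma\in P_n}\sup_F|Fu_m|_\gamma .
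\]
Each $|\cdot|_\gamma$ is the modulus of a functional of norm at most one. Taking weak$^*$ limits in $n$ and using that the basis is shrinking, we get $\Lim\eta(m,n)=0$.

Let $u_m<v_n$, let $F$ be an interval, and write $u=Fu_m$ and $v=Fv_n$. In a $j$-family, at most one member $\varphi_i$ has an interval that meets both $\supp(u)$ and $\supp(v)$. All other members take equal values at $u+v$ and $u-v$. If there is such a member, there are three cases.
\begin{itemize}
\item[(a)] $\varphi_i$ is $\|F_i\cdot\|_{>M_i}$ or $\|F_i\cdot\|_{w_i}$. Its two values differ by at most $\Delta(m,n)$.
\item[(b)] $\varphi_i=|\cdot|_{\gamma_i}$ and a later member has a weight $w$ with $\|v_n\|_w>\delta$. Then $\gamma_i\in P_n$, so the two values differ by at most $2\eta(m,n)$.
\item[(c)] $\varphi_i=|\cdot|_{\gamma_i}$ and there is no such later member. The later members are then at most $\delta$ at $u\pm v$. Delete them and replace $\varphi_i$ by the larger seminorm $\|F_i\cdot\|_{w_i}$. This gives a $j$-family to which (a) applies.
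\end{itemize}
Hence $\Delta_j(m,n)\le\e_j(\Delta(m,n)+2\eta(m,n)+N_j\delta)$. Apply $\Lim$ and let $\delta\to0$.
\end{proof}

\begin{prop}
The space $\Xh$ is hereditarily indecomposable and contains no asymptotically unconditional basic sequence.
\end{prop}

\begin{proof}
Let $Y$ and $Z$ be block subspaces, and let $c$ serve for both in Lemma \ref{pairs}. We construct an infinite chain $b$, with nodes $\gamma_i=(w_i,g_i)$, and vectors $u_1<v_1<u_2<\cdots$ in the unit ball, with $u_i\in Y$ and $v_i\in Z$.

When $w_i$ is known, the lemma gives $u_i$ and $v_i$, with functionals $g'$ and $g''$ for this weight. Multiplying the functionals by rationals in $(0,1]$, we arrange that $g'(u_i)$ and $g''(v_i)$ lie in $[c,c+2^{-i}]$. Put $g_i=(g'+g'')/2$. Then
\[
c/2\le\|g_i\|^*_{w_i}\le1,\qquad g_i(u_i+v_i)\ge c,\qquad\sup_{\gamma\in b}|u_i-v_i|_\gamma\le2^{-i}/c .
\]
Given $\delta>0$, apply Proposition \ref{key} with all rows equal to $((u_i-v_i)/2)_i$, and apply \eqref{lower} to $(u_i+v_i)_i$. We obtain one $j$, and sets $G$ with $\#G=N_j$ and $\min G$ arbitrarily large, such that
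\[
\Big\|\sum_{i\in G}(u_i-v_i)\Big\|\le11\delta\Lambda_j\le\frac{11\delta}{c}\Big\|\sum_{i\in G}(u_i+v_i)\Big\| .
\]
Thus $Y$ and $Z$ do not form a topological direct sum. Taking $Y=Z$ shows that no block sequence is asymptotically unconditional. Both conclusions pass to arbitrary subspaces and basic sequences by small perturbations.
\end{proof}

\part{Isometric $\boldsymbol{\ell_p}$ asymptotic models}

\section{Introduction}

The norm of $\Xp$ will satisfy a lower $\ell_p$ estimate with constant one. It will exceed the $\ell_p$-sum of successive pieces only along finite coded chains, where an $\ell_r$-sum with $r<p$ is allowed. For the coding to work, every subspace must contain vectors of every weight, and no vector may carry many weights. The operations that provide such vectors in Part 1 would alter the asymptotic models. We use instead the following measures, constructed in Appendix A. They are a variant of the almost disjoint asymptotic subsets of the sphere of $\ell_1$ discovered by Odell and Schlumprecht \cite{OS94}.

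\begin{prop}\label{measures}
Let $(\tau_w)_{w\in\N}$ be positive numbers. There are sets $\cM_w$, $w\in\N$, of nonzero, finitely supported, rational valued positive measures on $\N$ of mass at most one, with the following properties.
\begin{itemize}
\item[(i)] $\mu(\{s\})\le\tau_w$ for all $\mu\in\cM_w$ and $s\in\N$.
\item[(ii)] If $\mu_a\in\cM_{w_a}$ for $a=1,\ldots,K$, then there are pairwise disjoint sets $U_w$, $w\in\N$, with $\mu_a([K,\infty)\setminus U_{w_a})\le\tau_{w_a}$ for all $a$.
\item[(iii)] Let $(\cH_t)_t$ be an increasing family of sets of finitely supported probability measures, indexed by an open interval, each containing a block sequence. Assume that, whenever $t<t'$ and $N\in\N$, every block sequence in $\cH_t$ has $N$ distinct terms whose average is in $\cH_{t'}$. Then, for all $t$, $w$ and $M$, there are $h\in\cH_t$ and $\mu\in\cM_w$ with $M\le h$, $\mu(\N)\ge1/2$ and $\mu(S)\le h(S)$ for all $S$.
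\end{itemize}
\end{prop}

\section{The space $\Xp$}

The notation of Part 1 is now reassigned. Fix $1<r_0<r_1<\cdots<r<p$, put
\[
\kappa_w=\frac1{r_{w-1}}-\frac1{r_w},\qquad\tau_w=2^{-w/\kappa_w},
\]
and take the sets $\cM_w$ of Proposition \ref{measures}. A \emph{node} is a pair $\nu=(w,\mu)$ with $\mu\in\cM_w$, and $w$ is its weight. Fix an injection $\sigma$ from the nonempty finite sequences of nodes into $\N$, whose value exceeds all weights and all points of the supports in the sequence. A \emph{chain} is a sequence of nodes $\nu_i=(w_i,\mu_i)$, $i=1,\ldots,k$, with
\[
k\le\mu_1<\cdots<\mu_k\qquad\text{and}\qquad w_{i+1}=\sigma(\nu_1,\ldots,\nu_i)\quad(i<k).
\]

We define seminorms $|\cdot|_\nu$ and norms $\|\cdot\|_{>M}$, $M\ge0$, by the following equations. For a subset $C$ of a chain, put
\[
\Theta_C(x)=\frac14\Big(\sum_{\nu\in C}|x|_\nu^r\Big)^{1/r}.
\]
We require
\begin{equation}\label{norm2}
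\|x\|_{>M}=\sup\Big(\sum_l\Theta_l(S_lx)^p\Big)^{1/p}.
\end{equation}
Here the $S_l$ are finitely many pairwise disjoint sets, and each $\Theta_l$ is either $\|\cdot\|_\infty$ or some $\Theta_C$ with all weights in $C$ larger than $M$. For $\nu=(w,\mu)$, we require
\begin{equation}\label{norm3}
|x|_\nu=\inf\Big\{\|u\|_{>w}:u,g\ge0,\ |x|\le ug\text{ on }\supp(\mu),\ \int g^{1/\kappa_w}\,d\mu\le1\Big\}.
\end{equation}
This is a pointwise product of lattices in the sense of Calder\'on and Lozanovskii.

\begin{prop}
The equations \eqref{norm2} and \eqref{norm3} have a solution in which $|\cdot|_{(w,\mu)}$ is an $r_{w-1}$-convex lattice seminorm and $\|\cdot\|_{>M}$ is an $r_M$-convex lattice norm between $\|\cdot\|_\infty$ and $\|\cdot\|_{\ell_1}$.
\end{prop}

\begin{proof}
Consider the complete lattice of families $(|\cdot|_\nu)_\nu$ in which $|\cdot|_{(w,\mu)}$ is an $r_{w-1}$-convex lattice seminorm with $|x|_{(w,\mu)}\le\|\supp(\mu)x\|_{\ell_1}$. For such a family, \eqref{norm2} defines norms with the stated properties. Then \eqref{norm3} defines a new family, which depends monotonically on the old one. Taking $g=1$ gives the $\ell_1$ bound.

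To check convexity, put $\rho=r_{w-1}$. Let $|x_k|\le a_ku_kg_k$ on $\supp(\mu)$, where $\|u_k\|_{>w}\le1$, $\int g_k^{1/\kappa_w}d\mu\le1$ and $\sum_ka_k^\rho=1$. H\"older's inequality gives, on $\supp(\mu)$,
\[
\Big(\sum_k|x_k|^\rho\Big)^{1/\rho}\le\Big(\sum_ka_k^\rho u_k^{r_w}\Big)^{1/r_w}\Big(\sum_ka_k^\rho g_k^{1/\kappa_w}\Big)^{\kappa_w}.
\]
The first factor has $\|\cdot\|_{>w}$-norm at most one, and the second is an admissible $g$. This proves the $\rho$-convexity inequality. Since $\rho\ge1$, it also implies the triangle inequality. The Knaster--Tarski theorem applies.
\end{proof}

Let $\Xp$ be the completion of $c_{00}(\N)$ under $\|\cdot\|=\|\cdot\|_{>0}$.

\begin{lem}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] $\sum_l\|S_lx\|_{>M}^p\le\|x\|_{>M}^p$ for pairwise disjoint sets $S_l$.
\item[(ii)] $|x|_{(w,\mu)}\le\mu(\supp(x))^{\kappa_w}\|x\|$.
\item[(iii)] If $M\le x$, then $\|x\|_{>M}\ge\frac34\|x\|$.
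\item[(iv)] The space $\Xp$ is superreflexive.
\end{itemize}
\end{lem}

\begin{proof}
Item (i) is immediate from \eqref{norm2}. For (ii), let $a=\mu(\supp(x))^{\kappa_w}$. If $a=0$, take $u=0$. Otherwise take $u=a|x|$ and $g=a^{-1}\chi_{\supp(x)}$.

For (iii), consider the first node of a chain whose support meets $\supp(x)$. All later nodes have weight larger than $M$. So deleting from $C$ the nodes of weight at most $M$ lowers $\Theta_C(S_lx)$ by at most $\|S_lx\|/4$. Now use (i) and the triangle inequality in $\ell_p$.

Finally, $\Xp$ is an $r_0$-convex lattice with a lower $p$-estimate, and so (iv) follows from \cite[Theorem 1.f.10]{LT2}.
\end{proof}

\section{Asymptotic models generated by block sequences of $\Xp$}

For $K\in\N$ and $T\subset\N$, let $[y]_{K,T}$ be the supremum of $(\sum_l\Theta_{C_l}(S_ly)^p)^{1/p}$ over pairwise disjoint sets $S_l$ and subsets $C_l$ of chains, such that $\sum_l\#C_l\le K$ and no node of any $C_l$ has its weight in $T$.

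\begin{lem}\label{few}
Let $(y_n)_n$ be a row in the unit ball and $\delta>0$. There are sets $T_n\subset\N$ with $\sup_n\#T_n<\infty$ such that $\lim_n[y_n]_{K,T_n}\le\delta$ for every $K$.
\end{lem}

\begin{proof}
Suppose not. Fix $w_0$ with $2^{-w_0}\le\delta/2$ and an integer $A>(2/\delta)^p$. Start with $T_n=\{1,\ldots,w_0\}$. There is $K_1$ such that $[y_n]_{K_1,T_n}>\delta$ for most $n$. For these $n$, select a witnessing expression and add its weights to $T_n$. Repeat this $A$ times, obtaining $K_1,\ldots,K_A$.

Choose $y=y_n$ for which all $A$ selections were made and $K_1+\cdots+K_A\le y$. The selected expressions are seminorms $\Sigma_1,\ldots,\Sigma_A\le\|\cdot\|$ with $\Sigma_a(y)>\delta$. Their sets of weights $W_a$ are pairwise disjoint and lie above $w_0$.

Apply Proposition \ref{measures}(ii) to all nodes involved and put $V_a=\bigcup_{w\in W_a}U_w$. If $\nu=(w,\mu)$ occurs in $\Sigma_a$, then $\mu(\supp(y-V_ay))\le\tau_w$. By Lemma \ref{basic}(ii), $|S(y-V_ay)|_\nu\le2^{-w}\|Sy\|$ for every $S$. The weights in a chain are distinct, so Lemma \ref{basic}(i) gives $\Sigma_a(y-V_ay)\le2^{-w_0}\le\delta/2$. Thus $\|V_ay\|\ge\delta/2$ for all $a$. As the $V_a$ are disjoint, $A(\delta/2)^p\le1$, a contradiction.
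\end{proof}

\begin{lem}\label{past}
Let $(x_m)_m$ be a row and $(C_n)_n$ a family of chains, with an ultrafilter on its index set. Then
\[
\lim_m\lim_n\sum_{(w,\mu)\in C_n}\mu(\supp(x_m))^{\kappa_w}=0 .
\]
\end{lem}

\begin{proof}
If the least point of the supports in $C_n$ tends to infinity, the inner limit is zero. Otherwise the lengths of the $C_n$ are bounded for most $n$, and it suffices to treat a single node $(w_n,\mu_n)$ from each.

If $w_n\to\infty$, then Proposition \ref{measures}(i) bounds the summand by $2^{-w_n}\#\supp(x_m)$, and the inner limit is again zero. If $w_n=w$ for most $n$, let $\mu$ be the pointwise limit of the $\mu_n$. The inner limit is $\mu(\supp(x_m))^{\kappa_w}$. This tends to zero because $\mu$ is a finite measure.
\end{proof}

\begin{prop}\label{isometric}
For any rows $(x^l_n)_n$, $l=1,\ldots,k$, in $\Xp$,
\[
\Lim\Big\|\sum_{l=1}^kx^l_{n_l}\Big\|^p=\sum_{l=1}^k\lim_n\|x_n^l\|^p .
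\]
Hence every asymptotic model of $\Xp$ is isometric to the unit vector basis of $\ell_p$.
\end{prop}

\begin{proof}
Since sums of rows are rows, it suffices to treat two rows $(x_m)_m$ and $(y_n)_n$ in the unit ball. The lower estimate is Lemma \ref{basic}(i).

Given $\delta>0$, take $T_n$ from Lemma \ref{few}. Let $P_n$ be the union of the chains of the form $\sigma^{-1}(w)$ with $w\in T_n$, and put
\[
\eta(m,n)=\sum_{(w,\mu)\in P_n}\mu(\supp(x_m))^{\kappa_w}.
\]
By Lemma \ref{past}, $\Lim\eta(m,n)=0$. Fix $x=x_m<y=y_n$ and let $M=\max\supp(x)$. We claim that
\begin{equation}\label{additive}
\|x+y\|\le(\|x\|^p+\|y\|^p)^{1/p}+\eta(m,n)+[y]_{M^2,T_n}.
\end{equation}
Applying $\Lim$ and letting $\delta\to0$ will finish the proof.

Consider an expression $(\sum_l\Theta_l(S_l(x+y))^p)^{1/p}$ from \eqref{norm2}, and put $R_l=(\|S_lx\|^p+\|S_ly\|^p)^{1/p}$. We may assume that each $\Theta_l$ is $\|\cdot\|_\infty$ or $\Theta_{C_l}$ for an entire chain $C_l$. If $\Theta_l=\|\cdot\|_\infty$ or $\Theta_l(S_lx)=0$, then $\Theta_l(S_l(x+y))\le R_l$.

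There are at most $M$ other indices $l$, and for each of them $C_l$ has length at most $M$. For such an $l$, let $\nu=(w,\mu)$ be the last node of $C_l$ with weight in $T_n$. Let $C_l^-$ and $C_l^+$ consist of the nodes before and after $\nu$. If there is no such $\nu$, put $C_l^-=\emptyset$ and $C_l^+=C_l$. Then $C_l^-\subset P_n$, no weight of $C_l^+$ is in $T_n$, and
\begin{equation}\label{cut}
\Theta_{C_l}(S_l(x+y))\le R_l+\Theta_{C_l^-}(S_lx)+\Theta_{C_l^+}(S_ly).
\end{equation}
Indeed, if $\nu$ does not exist or $\mu<y$, then $\Theta_{C_l}(S_ly)=\Theta_{C_l^+}(S_ly)$. If $x<\mu$, then $\Theta_{C_l}(S_lx)=\Theta_{C_l^-}(S_lx)$. In these cases \eqref{cut} follows from the triangle inequality. In the remaining case, $\Theta_{C_l^-}(S_ly)=\Theta_{C_l^+}(S_lx)=0$, and the node $\nu$ contributes at most $\frac14\|S_l(x+y)\|\le R_l$.

By Lemma \ref{basic}(ii), $\Theta_{C_l^-}(S_lx)\le\eta(m,n)\|S_lx\|$. Taking the $\ell_p$-sum over $l$ and using Lemma \ref{basic}(i), we obtain \eqref{additive}.
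\end{proof}

\section{The space $\Xp$ does not contain Asymptotic $\ell_p$ subspaces}

\begin{lem}\label{exact}
For every block subspace $Y$ and all $w,M\in\N$, there are a finitely supported $y\in Y$ and a node $\nu=(w,\mu)$ with $M\le y$, $\supp(\mu)\subset\supp(y)$, $\|y\|\le2$ and $|y|_\nu\ge1/4$.
\end{lem}

\begin{proof}
For $3/2<t<2$, let $\cH_t$ be the set of pointwise products $h=f|y|$, where $y\in Y$ is finitely supported, $\|y\|\le t$, and $f$ is a positive functional with
\[
\supp(f)=\supp(y),\qquad f(|y|)=1,\qquad f(|u|)\le\|u\|_{>w}\ \text{ for all }u .
\]
If $y\in Y$, $w\le y$ and $\|y\|=3/2$, then $\|y\|_{>w}>1$ by Lemma \ref{basic}(iii), so such an $f$ exists. Hence each $\cH_t$ contains a block sequence.

Let $(f_i|y_i|)_i$ be a block sequence in $\cH_t$, let $t<t'$ and $N\in\N$. By Proposition \ref{isometric}, there is a set $G$ of $N$ indices for which $y=N^{-1/p}\sum_{i\in G}y_i$ has norm at most $t'$. By Lemma \ref{basic}(i) and H\"older's inequality, $f=N^{1/p-1}\sum_{i\in G}f_i$ is admissible for $y$. Moreover, $f|y|$ is the average of the $f_i|y_i|$, $i\in G$. Thus Proposition \ref{measures}(iii) applies. It gives $h=f|y|\in\cH_t$ with $M\le y$, and $\mu\in\cM_w$ dominated by $h$, with $\mu(\N)\ge1/2$.

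Let $u$ and $g$ be as in \eqref{norm3} for $y$. Then $\int g\,d\mu\le1$, and by the Cauchy--Schwarz inequality
\[
\|u\|_{>w}\ge f(u)=\int\frac{u}{|y|}\,dh\ge\int\frac{d\mu}{g}\ge\frac{\mu(\N)^2}{\int g\,d\mu}\ge\frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In view of Lemma \ref{basic}(iv) and Proposition \ref{isometric}, it remains to exclude \eqref{asymp}. Given a block subspace $Y$ and $k\in\N$, apply Lemma \ref{exact} $k$ times, starting beyond $k$ and using the weights prescribed by $\sigma$. We obtain $y_1<\cdots<y_k$ in $Y$, as far along the basis as we wish, and a chain $C$ such that
\[
\|y_i\|\le2\qquad\text{and}\qquad\Big\|\sum_{i=1}^ky_i\Big\|\ge\Theta_C\Big(\sum_{i=1}^ky_i\Big)\ge\frac{k^{1/r}}{16}.
\]
Since $r<p$, this contradicts \eqref{asymp} for large $k$.
\end{proof}

The lattice structure is essential in Part 2, and we do not know whether Theorems \ref{T2} and \ref{T3} can be realized in one space.

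\begin{quest}
If every asymptotic model of a reflexive space is isometric to the unit vector basis of $\ell_2$, must the space contain an unconditional basic sequence?
\end{quest}

\section{Appendix A}

We prove Proposition \ref{measures}. The auxiliary objects are the negative logarithms of the positive functionals of a modified mixed Tsirelson space \cite{ADKM}. The function $D$ below plays the role of the entropy in \cite{OS94}. The argument follows the classical route through James' blocking, rapidly increasing sequences and exact pairs. Throughout, $(\cH_t)_t$ is a family as in Proposition \ref{measures}(iii).

\subsection{Allowable families and averages}

A finite indexed family $(s_l)_l$ of positive integers is \emph{$0$-allowable} if it has at most one term. It is \emph{$(k+1)$-allowable} if it can be split into at most $\min_ls_l$ subfamilies that are $k$-allowable. Repetitions are permitted. The following facts are immediate by induction.
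\begin{itemize}
\item[(A1)] Allowability is preserved by deleting terms, increasing terms, and increasing $k$.
\item[(A2)] At most $M^k$ terms of a $k$-allowable family are at most $M$.
\item[(A3)] A union of $k$-allowable families whose minima form an $m$-allowable family is $(k+m)$-allowable.
\end{itemize}

Let $(h_i)_i$ be a block sequence of probability measures, $m_i=\max\supp(h_i)$ and $m_0=0$. A convex combination $\sum_{i\in G}a_ih_i$ with positive coefficients is a \emph{$(k,\eta)$-average} if $(\min\supp(h_i))_{i\in G}$ is $k$-allowable, and $\sum_{i\in H}a_i\le\eta$ whenever $H\subset G$ and $(m_i)_{i\in H}$ is $(k-1)$-allowable. These are versions of the repeated averages of \cite{AMT}.

\begin{lem}\label{averages}
If $t<t'$, $k\ge1$ and $\eta>0$, then every block sequence in $\cH_t$ has a $(k,\eta)$-average in $\cH_{t'}$.
\end{lem}

\begin{proof}
Fix $N\ge2/\eta$ and discard the terms that start before $N$. For $k=1$, take an average of $N$ terms that lies in $\cH_{t'}$.

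Assume the statement for $k$ and let $t<t''<t'$. Choose a block sequence of $(k,\eta_l)$-averages $h'_l\in\cH_{t''}$, where $\eta_1=1$ and $\eta_l=\eta/(2\max\supp(h'_{l-1}))$. An average of $N$ of them lies in $\cH_{t'}$, and it satisfies the first condition for $k+1$. Let $(m_i)_{i\in H}$ be $k$-allowable, and let $h'_l$ be the first of these $N$ terms that uses an index from $H$. It contributes at most $1/N$ to $\sum_{i\in H}a_i$. The set $H$ splits into at most $\max\supp(h'_l)$ parts that are $(k-1)$-allowable. So the later terms contribute at most $\eta/2$ in total.
\end{proof}

Whenever we form a $(k,\eta)$-average, we first pass to a subsequence with $m_{i-1}^k\le h_i$ for all $i$. Let $(s_\alpha)_\alpha$ be $(k-1)$-allowable. Then (A1) and (A2) give the following.
\begin{itemize}
\item[(B1)] If to each $\alpha$ we assign at most one index $i$, with $m_i\ge s_\alpha$, then the coefficients $a_i$ of the assigned indices sum to at most $\eta$.
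\item[(B2)] Call $i$ \emph{regular} if no $s_\alpha$ lies in $(m_{i-1},m_i]$. The coefficients of the other indices sum to at most $\eta$. If $i$ is regular, then $\#\{\alpha:s_\alpha\le m_i\}\le\min\supp(h_i)$.
\end{itemize}

\subsection{Cost functions}

A \emph{cost} is a function $c:\N\to\{0,1,\ldots,\infty\}$ whose domain $\{c<\infty\}$ is finite. A family of costs with nonempty domains is $k$-allowable if the minima of the domains are. Costs with empty domain are ignored in such families.

Put $k_1=1$ and $k_j=(j+8)k_{j-1}$. Let $\cC$ be the smallest class that contains the costs which equal $0$ at no more than one point and $\infty$ elsewhere, called \emph{elementary}, and that contains $j+\min_lc_l$ for each $k_j$-allowable family $(c_l)_l$ in $\cC$. A cost of the latter form is said to have \emph{level} $j$. Restricting a cost to a set, that is, making it infinite elsewhere, preserves $\cC$ and levels.

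Let $\cC^k$ consist of the minima of $k$-allowable families in $\cC$. Then $k+\cC^k\subset\cC$. For a finitely supported probability measure $h$ with $2\le h$, put
\[
D_k(h)=\min\Big\{\int c\,dh:c\in\cC^k\Big\},\qquad D(h)=D_0(h).
\]
These numbers are finite, and $D(h)-k\le D_k(h)\le D(h)$.

\begin{lem}\label{james}
For all $t$, $k\ge1$ and $M\ge2$, there is $h\in\cH_t$ with $M\le h$ and $D(h)-D_k(h)<3$.
\end{lem}

\begin{proof}
Let $h=\sum_ia_ih_i$ be a $(k+1,1/k)$-average and let $c$ be the minimum of a $k$-allowable family in $\cC$. If $i$ is regular for this family, the restriction of $c$ to $\supp(h_i)$ is in $\cC^1$, by (B2). So $\int c\,dh_i\ge D(h_i)-1$. For every $i$ we have $\int c\,dh_i\ge D(h_i)-k$. Hence $D_k(h)\ge\sum_ia_iD(h_i)-2$.

If the lemma fails, every such average in $\cH_t$ with $M\le h$ therefore satisfies $D(h)\ge\sum_ia_iD(h_i)+1$. Choose $j$ with $(j+1)(k+1)\le k_j$, and indices $t_0<\cdots<t_{j+1}=t$. Start with a block sequence $(h_i)_i$ in $\cH_{t_0}$ beyond $M$. Using Lemma \ref{averages}, pass $j+1$ times to a block sequence of $(k+1,1/k)$-averages of the previous one, the $l$-th in $\cH_{t_l}$. We obtain a convex combination $h=\sum_ia_ih_i$ with
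\[
D(h)\ge\sum_ia_iD(h_i)+j+1 .
\]
By (A3), the minima of the supports of the $h_i$ involved are $k_j$-allowable. Taking optimal costs $c_i$ with domains $\supp(h_i)$, we see that $j+\min_ic_i\in\cC$. Thus $D(h)\le\sum_ia_iD(h_i)+j$, a contradiction.
\end{proof}

\begin{lem}\label{stable}
For all $t$, $k$, $M$ and $\tau>0$, there are $h\in\cH_t$ with $M\le h$, a cost $c\in\cC$ with domain $\supp(h)$, and a restriction $\mu$ of $h$ with $\mu(\N)>1/2$, such that
\[
\mu(\{c'\le c-6\})\le\tau\qquad\text{for all }c'\in\cC^k .
\]
\end{lem}

\begin{proof}
Take $h$ from Lemma \ref{james} for $k+1$, with $\max\{M,2+1/\tau\}\le h$. Let $c$ attain $D(h)$ and have domain $\supp(h)$. Choose a maximal family of disjoint sets $B_l\subset\supp(h)$ such that $h(B_l)>\tau$ and some $c_l'\in\cC^k$ satisfies $c'_l\le c-6$ on $B_l$. There are fewer than $1/\tau$ of them. So the minimum of $c$ and the restrictions of the $c'_l$ to $\supp(h)$ belongs to $\cC^{k+1}$. Hence
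\[
6h\Big(\bigcup_lB_l\Big)\le D(h)-D_{k+1}(h)<3 .
\]
By maximality, the restriction $\mu$ of $h$ to the complement of $\bigcup_lB_l$ is as required.
\end{proof}

\subsection{Proof of Proposition \ref{measures}}

Let $\cM_w$ consist of the nonzero, finitely supported, rational valued positive measures $\mu$ of mass at most one that satisfy (i) and admit a cost $c$ of level $6w$, finite on $\supp(\mu)$, with the following property:
\begin{itemize}
\item[$(*)$] $\mu(\{\min_bc'_b\le c\})\le\tau_w$ for every $1$-allowable family $(c'_b)_b$ of costs with levels in $6\N\setminus\{6w\}$.
\end{itemize}

To prove (ii), take such a cost $c_a$ for each $\mu_a$ and put
\[
U_w=\Big\{s\ge K:\min_{a:\,w_a=w}c_a(s)<\min_{a:\,w_a\ne w}c_a(s)\Big\}.
\]
These sets are pairwise disjoint. The restrictions of the $c_a$ to $[K,\infty)$ form a $1$-allowable family, so $(*)$ gives the required estimate.

To prove (iii), put $v=6w$ and $\tau=\tau_w/3$, and fix $t_0<t$. Choose integers $v<j_1<j_2<\cdots$ and triples $(h_i,c_i,\mu_i)$ alternately. The triple is given by Lemma \ref{stable} for $t_0$, $k_{j_i}$ and $\tau$, with $h_i$ supported beyond $M$ and $m_{i-1}^{k_v}$. Then $j_{i+1}$ is chosen to exceed all finite values of $v+c_i$. Let $h=\sum_{i\in G}a_ih_i\in\cH_t$ be a $(k_v,\tau)$-average, and put
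\[
\mu=\sum_{i\in G}a_i\mu_i,\qquad c=v+\min_{i\in G}c_i .
\]
Then $c$ has level $v$, the measure $\mu$ is dominated by $h$, its mass exceeds $1/2$, and its atoms are at most $\max_ia_i\le\tau$. It suffices to verify $(*)$, since we may afterwards decrease $\mu$ slightly to make it rational.

Let $(c'_b)_b$ be as in $(*)$, and regard each $c'_b$ as a term $0+c'_b$. In one round, replace every term $z+c'$ for which $c'=j+\min_lc''_l$ has level $j<v$ by the terms $(z+j)+c''_l$. After $v+6$ rounds,
\[
\min_bc'_b=\min_\alpha(z_\alpha+c'_\alpha).
\]
By (A3), the family $(c'_\alpha)_\alpha$ is allowable of order $1+(v+6)k_{v-1}\le k_v-1$. Each term is of one of three kinds.
\begin{itemize}
\item[(a)] $c'_\alpha$ is elementary.
\item[(b)] $z_\alpha\ge v+6$.
\item[(c)] $c'_\alpha$ has level $j(\alpha)\ge v$, and $z_\alpha+j(\alpha)\ge v+6$.
\end{itemize}
The last inequality in (c) holds because either the term is an original one, and $j(\alpha)\ge v+6$, or it arose from a replacement, and $z_\alpha\ge6$.

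Let $s_\alpha$ be the least point of the domain of $c'_\alpha$. To a term of kind (c) assign the index $i$ with $j_i\le j(\alpha)<j_{i+1}$, provided it exists and $m_i\ge s_\alpha$. By (B1) and (B2), the indices that are assigned or not regular have total coefficient at most $2\tau$.

Let $i\in G$ be regular and not assigned, and restrict all terms to $\supp(h_i)$. At most $\min\supp(h_i)$ of them keep a nonempty domain, and none of these is of kind (a). Those of kind (c) with $j(\alpha)\ge j_{i+1}$ exceed $c$ throughout $\supp(h_i)$. The other terms of kind (c) have $j(\alpha)<j_i$. Each of these, and each term of kind (b), is at least $v+6$ plus a member of $\cC^{k_{j_i}-1}$. Their minimum is therefore at least $v+6+c'$ for some $c'\in\cC^{k_{j_i}}$. Since $c=v+c_i$ on $\supp(h_i)$, Lemma \ref{stable} gives
\[
\mu_i(\{\min_bc'_b\le c\})\le\mu_i(\{c'\le c_i-6\})\le\tau .
\]
Summing over $i$, we get $\mu(\{\min_bc'_b\le c\})\le3\tau=\tau_w$. This is $(*)$. \qed

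\begin{thebibliography}{99}

\bibitem{ADKM} S. A. Argyros, I. Deliyanni, D. N. Kutzarova and A. Manoussakis, {\sl Modified mixed Tsirelson spaces}, J. Funct. Anal. 159 (1998), 43--109.

\bibitem{AGMM} S. A. Argyros, A. Georgiou, A. Manoussakis and P. Motakis, {\sl The complete separation of the two finer asymptotic $\ell_p$ structures for $1\le p<\infty$}, arXiv:2106.12323.

\bibitem{AGM} S. A. Argyros, A. Georgiou and P. Motakis, {\sl Non-asymptotic $\ell_1$ spaces with unique $\ell_1$ asymptotic model}, Bull. Hellenic Math. Soc. 64 (2020), 32--55.

\bibitem{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias, {\sl Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998), 157--193.

\bibitem{AMrich} S. A. Argyros and P. Motakis, {\sl A hereditarily indecomposable Banach space with rich spreading model structure}, Israel J. Math. 203 (2014), 341--387.

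\bibitem{AM} S. A. Argyros and P. Motakis, {\sl On the complete separation of asymptotic structures in Banach spaces}, Adv. Math. 362 (2020), 106962.

\bibitem{BS} A. Brunel and L. Sucheston, {\sl On B-convex Banach spaces}, Math. Systems Theory 7 (1974), 294--299.

\bibitem{G} W. T. Gowers, {\sl A solution to Banach's hyperplane problem}, Bull. London Math. Soc. 26 (1994), 523--530.

\bibitem{GM} W. T. Gowers and B. Maurey, {\sl The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{HO} L. Halbeisen and E. Odell, {\sl On asymptotic models in Banach spaces}, Israel J. Math. 139 (2004), 253--291.

\bibitem{LT1} J. Lindenstrauss and L. Tzafriri, {\sl Classical Banach spaces I}, Springer, 1977.

\bibitem{LT2} J. Lindenstrauss and L. Tzafriri, {\sl Classical Banach spaces II}, Springer, 1979.

\bibitem{MMT} B. Maurey, V. D. Milman and N. Tomczak-Jaegermann, {\sl Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 149--175.

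\bibitem{MR} B. Maurey and H. P. Rosenthal, {\sl Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem{OS94} E. Odell and Th. Schlumprecht, {\sl The distortion problem}, Acta Math. 173 (1994), 259--281.

\bibitem{OS95} E. Odell and Th. Schlumprecht, {\sl On the richness of the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 177--198.

\bibitem{OS98} E. Odell and Th. Schlumprecht, {\sl A problem on spreading models}, J. Funct. Anal. 153 (1998), 249--261.

\end{thebibliography}

\end{document}
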